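\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\ZF}{\mathsf{ZF}}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\BB}{\mathbb B}
\newcommand{\cF}{\mathcal F}
\newcommand{\fin}[1]{[#1]^{<\omega}}
\newcommand{\tup}[1]{\langle#1\rangle}
\newcommand{\bv}[1]{\lVert#1\rVert}
\newcommand{\res}{\mathbin\upharpoonright}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\rng}{rng}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Col}{Col}
\DeclareMathOperator{\iCol}{Col_{inj}}
\DeclareMathOperator{\Add}{Add}
\newenvironment{enuma}{\begin{enumerate}[label={\upshape(\alph*)},leftmargin=2pc]}{\end{enumerate}}
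\newenvironment{enumn}{\begin{enumerate}[label={\upshape(\arabic*)},leftmargin=2.2pc]}{\end{enumerate}}

\title[More things without changing how many]{How to have more things without\\ changing how many there are}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Karagila and Schlicht showed that a Dedekind-finite set $A$ stays Dedekind-finite after adding a Cohen subset exactly when $\fin A$ is Dedekind-finite. They asked what happens for $\Col(A,\kappa)$ and for more general forcings. We prove in $\ZF$ that the same condition works for $\Col(A,X)$, where $X$ is any set with at least two elements, and that it gives much more: the forcing adds no well-ordered sequence of ground model elements, and it preserves the cardinality of every set, well-orderable or not. The proof applies to a general class of forcings with finite conditions. For the injective collapse it yields a counting criterion, which also determines when any outer model at all can make $A$ equinumerous with a given set while keeping $\fin A$ Dedekind-finite. Finally, we show that consistently one Cohen real makes two sets of different cardinality equinumerous, contrary to an expectation of Goldstern and Klausner.
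\end{abstract}
\maketitle

\section{Introduction}
Cohen's proof of the independence of the Continuum Hypothesis rests on the fact that forcing with finite partial functions into $2$ preserves cardinals. Without the Axiom of Choice there are many more cardinals to preserve, and Miller \cite{Miller} asked whether such a forcing can make two sets of different cardinality equinumerous. Goldstern and Klausner \cite{GK} showed that this never happens to two alephs, but that it can happen to a countable union of pairs and $\omega$.

Karagila and Schlicht \cite{KS} studied the case where the domain is a Dedekind-finite set $A$. Their Theorem~6.1 lists ten equivalent properties, among them that $\fin A$ is Dedekind-finite, that $\Add(A,1)=\Col(A,2)$ keeps $A$ Dedekind-finite, and that it adds no sets of ordinals. Their Theorem~5.1 shows, by a symmetry argument, that $\Col(A,\kappa)$ adds no sets of ordinals when $A$ is the canonical set of reals in Cohen's first model. They close by asking for a characterisation covering $\Col(A,\kappa)$ or, more generally, an arbitrary forcing which adds a fresh subset to $A$.

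Our main result, Theorem~\ref{thm:main}, gives the characterisation for $\Col(A,X)$, where $X$ is \emph{any} set with at least two elements. It also strengthens the conclusion, already for $X=2$. If $\fin A$ is Dedekind-finite, then every function $A\to X$ in the ground model is generic enough to evaluate every name for a ground model element. Consequently no set whatsoever is collapsed. More generally, no problem given by finitary constraints acquires a solution unless it already had one. Theorem~\ref{thm:subsets} determines exactly which sets get new subsets.

The argument needs only finite supports and amalgamation, and Theorem~\ref{thm:local} characterises preservation for all forcings with these features. In Section~\ref{sec:inj} we apply it to the injective collapse, and deduce that any two Dedekind-finite sets of reals can be made comparable without adding sets of ordinals. For a completely arbitrary forcing no condition on $A$ alone can work. Theorem~\ref{thm:conservative} and Proposition~\ref{prop:arbitrary} give exact, though less combinatorial, criteria in that generality. Lastly, Theorem~\ref{thm:cohen} provides a model in which Cohen forcing collapses a cardinal. This settles the case left open in \cite[Remark~1.5]{GK}, and shows that our hypothesis for preserving all cardinalities cannot be weakened in $\ZF$.

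The closest later work that we know is by Karagila and Schilhan \cite{KSch}. They show that $\Add(A,1)$ adds no $\omega$-sequences of ground model elements when $\fin A$ is Dedekind-finite, and they raise the subject of collapsing cardinals in the general sense used here. Ryan-Smith, Schilhan, and Wei \cite{RSW} place the argument over Cohen's model in a general theory of iterated symmetric extensions. Ikegami and Schlicht \cite{IS} prove preservation theorems for well-ordered cardinals. Our use of amalgamation resembles that of balanced conditions by Larson and Zapletal \cite{LZ}, but we assume nothing about how the ground model was built.

\section{Preliminaries}
We work in $\ZF$. Following \cite{KS}, Dedekind-finite sets are understood to be infinite. The set $\fin A$ is Dedekind-infinite if and only if there is a \emph{disjoint sequence} in $A$, that is, a sequence $\tup{A_n\mid n<\omega}$ of pairwise disjoint nonempty finite subsets. If $A$ is Dedekind-finite and linearly orderable, then $\fin A$ is Dedekind-finite. If $\fin A$ and $\fin B$ are Dedekind-finite, so is $\fin{A\cup B}$.

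We write $Y\perp A$ if every function $Y\to\fin A$ has finite range. When $\fin A$ is Dedekind-finite, this holds for every well-orderable $Y$. If $Y\perp A$ and $Z\perp A$, then $Y\times Z\perp A$: given $h$, consider $y\mapsto\bigcup_{z\in Z}h(y,z)$.

The ground model is $V$. An \emph{outer model} is a transitive model of $\ZF$ containing $V$; when we speak of these, $V$ may be taken to be countable. A forcing is a partial order with a maximum, and $q\leq p$ means that $q$ is stronger. For all $A$ and $X$, we let $\Col(A,X)$ consist of the \emph{finite} partial functions from $A$ to $X$, and $\iCol(A,X)$ of the injective ones. For Dedekind-finite $A$ this agrees with \cite{KS}.

A forcing is \emph{sequential} if it adds no new function from an ordinal into $V$ (the term comes from \cite{KSch}). It \emph{preserves all cardinalities} if, for all $Y,Z\in V$, whenever $|Y|\leq|Z|$ holds in some generic extension, it holds in $V$. By the Cantor--Bernstein theorem the same is then true of $|Y|=|Z|$.

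The regular open subsets of a forcing $\PP$ form a complete Boolean algebra $\BB$. A \emph{partition} is a set $W$ of pairwise disjoint nonzero elements of $\BB$ with join $1$. A condition \emph{decides} $W$ if it belongs to a member of $W$, and a filter on $\PP$ decides $W$ if one of its conditions does. If $p$ does not decide $W$, then it has extensions in two different members of $W$. Indeed, otherwise one member would be dense below $p$, and would contain $p$ by regularity.

If $b\in\BB$ forces $\dot x\in V$, then the nonzero elements among $\neg b$ and the values $b\wedge\bv{\dot x=\check y}$ form a partition. A condition in $b$ decides this partition exactly when it decides the value of $\dot x$.

\section{Conservative forcings}
\begin{definition}
A \emph{finitary problem} is a triple $\tup{Y,Z,N}$, where $N$ is a set of finite partial functions from $Y$ to $Z$. A \emph{solution} is a function $f\colon Y\to Z$ which extends no member of $N$. A forcing is \emph{conservative} if every finitary problem in $V$ with a solution in some generic extension has a solution in $V$.
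\end{definition}
Finding an injection between two given sets is a finitary problem. So is finding a choice function for a given family, a linear order of a given set, or an ultrafilter on a given Boolean algebra.

\begin{theorem}\label{thm:conservative}
For any forcing $\PP$ the following are equivalent.
\begin{enuma}
\item $\PP$ is conservative.
\item Every nonzero $b\in\BB$ lies in an ultrafilter on $\BB$ which meets every partition.
\end{enuma}
A conservative forcing is sequential and preserves all cardinalities.
\end{theorem}
\begin{proof}
(a)$\implies$(b): Let $Y$ be the set of all partitions and let $Z=\BB$. Let $N$ consist of all $\{\tup{W,w}\}$ with $w\notin W$, and all finite partial functions $s$ with $b\wedge\bigwedge\rng s=0$. A generic filter meeting $b$ provides a solution, so there is a solution $f\in V$. Then $\{b\}\cup\rng f$ generates a proper filter meeting every partition. Considering the partitions $\{c,\neg c\}$ shows that it is an ultrafilter.

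(b)$\implies$(a): Suppose that $b\neq0$ forces that $\dot f$ solves $\tup{Y,Z,N}$, and take $U\ni b$ as in (b). Let $f(y)$ be the unique $z$ such that $\bv{\dot f(\check y)=\check z}\in U$. If some $s\in N$ were contained in $f$, then $b\wedge\bv{\check s\subseteq\dot f}$ would be in $U$, but this value is $0$. So $f$ is a solution.

Preservation of cardinalities is a special case of (a). Finally, suppose that $b\neq 0$ forces that $\dot f$ is a new function from an ordinal $\eta$ into $V$. Take $U\ni b$ and define $f\in V$ as above. Since $b$ forces $\dot f\neq\check f$, there is $\alpha<\eta$ such that $U$ contains the value of ``$\check\alpha$ is the least point where $\dot f$ and $\check f$ differ''. But $U$ also contains $\bv{\dot f(\check\alpha)=\check f(\check\alpha)}$, a contradiction.
\end{proof}
In particular, under the Axiom of Choice a conservative forcing adds no sets at all.

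\section{Forcing with finite supports}
\begin{definition}
A \emph{local forcing} on an infinite set $A$ is a forcing $\PP$ together with a map $\supp\colon\PP\to\fin A$ such that:
\begin{enumerate}[label=(L\arabic*),leftmargin=2.5pc]
\item If $q<p$, then $\supp p\subsetneq\supp q$.
\item Conditions $q$ and $r$ are compatible if and only if there is $p\geq q,r$ with $\supp p=\supp q\cap\supp r$.
\item For each $a\in A$, the conditions with $a$ in their support are dense.
\end{enumerate}
A filter on $\PP$ is \emph{total} if the supports of its conditions cover $A$.
\end{definition}
For nonempty $X$, the forcing $\Col(A,X)$ is local, with $\supp p=\dom p$. Its total filters are the sets of finite restrictions of functions $A\to X$. For any local forcing, generic filters are total by (L3).

\begin{theorem}\label{thm:local}
For a local forcing $\PP$ on $A$ the following are equivalent.
\begin{enuma}
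\item For every $h\colon\PP\to\fin A$, the set $\{q\mid h(q)\subseteq\supp q\}$ is dense.
\item $\fin A$ is Dedekind-finite, and $\PP$ adds no function $Y\to V$ when $Y\perp A$.
\item $\fin A$ is Dedekind-finite, and $\PP$ is sequential.
\item $\fin A$ is Dedekind-finite in every generic extension by $\PP$.
\item Every condition lies in a total filter belonging to some outer model in which $\fin A$ is Dedekind-finite.
\end{enuma}
Moreover, if $\fin A$ is Dedekind-finite, then every total filter in $V$ decides every partition. If, in addition, every condition lies in such a filter, then $\PP$ is conservative.
\end{theorem}

In place of the sunflower lemma used in \cite{KS}, we count transversals, by a branching argument familiar from Erd\H os and Lov\'asz \cite{EL}. A \emph{transversal} of a family $\cF$ is a set meeting every member of $\cF$.

\begin{lemma}\label{lem:transversal}
If a family $\cF$ of finite sets has a finite transversal, then it has only finitely many transversals of the least possible size.
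\end{lemma}
\begin{proof}
We use induction on this size $m$, the case $m=0$ being clear. If $m>0$, fix $S\in\cF$. A transversal $T$ of size $m$ contains some $a\in S$. Then $T\setminus\{a\}$ is a transversal of $\{S'\in\cF\mid a\notin S'\}$. It is one of least size, since adding $a$ to a smaller one would contradict the choice of $m$. There are finitely many possibilities for $a$, and by induction finitely many for $T\setminus\{a\}$ given $a$.
\end{proof}

The next lemma says that an undecided condition can point, without making any choices, to finitely many new elements of $A$.

\begin{lemma}\label{lem:kernel}
Let $\PP$ be a local forcing on $A$. There is a function assigning to each condition $p$ and partition $W$ a finite set $K(p,W)\subseteq A\setminus\supp p$, which is empty if and only if $p$ decides $W$.
\end{lemma}
\begin{proof}
If $p$ decides $W$, let $K(p,W)=\varnothing$. Otherwise consider the nonempty family
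\[\cF=\{\supp q\setminus\supp p\mid q\leq p\text{ and }q\text{ decides }W\}.\]
There are $q_0,q_1\leq p$ in different members of $W$. Any $q\leq p$ deciding $W$ is incompatible with some $q_i$. By (L2), $\supp q\cap\supp q_i$ then properly contains $\supp p$. Hence $\supp q_0\cup\supp q_1$ is a finite transversal of $\cF$.

Let $K(p,W)$ be the union of all transversals of $\cF$ of least size. This does not depend on $q_0$ and $q_1$. It is finite by Lemma~\ref{lem:transversal}, and nonempty because $\cF$ is. It is contained in $\bigcup\cF$, so it is disjoint from $\supp p$.
\end{proof}

\begin{lemma}\label{lem:closure}
Let $\PP$ be a local forcing on $A$ and let $h\colon\PP\to\fin A$. Let $U$ be a total filter on $\PP$, lying in $V$ or in an outer model, and suppose that $\fin A$ is Dedekind-finite in that model. Then every $p\in U$ has an extension $q\in U$ with $h(q)\subseteq\supp q$.
\end{lemma}
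\begin{proof}
Work in the model containing $U$. For $q,r\in U$, (L2) gives $p'\geq q,r$ with support $\supp q\cap\supp r$, and $p'\in U$. If $\supp r\subseteq\supp q$, then $p'=r$ by (L1), so $q\leq r$. Thus the conditions in $U$ are determined by their supports, and these supports are closed under intersection. As $U$ is total and directed, for every finite $F\subseteq A$ there is a unique $U(F)\in U$ with the least support containing $F$.

Put $p_0=p$ and $p_{n+1}=U(\supp p_n\cup h(p_n))$, so that $p_{n+1}\leq p_n$. The supports form an increasing sequence in $\fin A$, so $\supp p_{n+1}=\supp p_n$ for some $n$. Take $q=p_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
(a)$\implies$(b): If there were a disjoint sequence, letting $h(q)$ be its first term not contained in $\supp q$ would refute (a). So $\fin A$ is Dedekind-finite. Suppose that $Y\perp A$ and $b\neq0$ forces $\dot f\colon\check Y\to V$. Let $W_y$ be the partition associated with $b$ and $\dot f(\check y)$, and put
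\[h(q)=\bigcup_{y\in Y}K(q,W_y).\]
This set is finite, since $Y\perp A$, and it is disjoint from $\supp q$. By (a), $h(q)=\varnothing$ for densely many $q$. Any such $q\in b$ decides every value of $\dot f$, and so forces $\dot f\in V$.

(b)$\implies$(c) holds since $\eta\perp A$ for all ordinals $\eta$. (c)$\implies$(d) holds since all finite subsets of $A$ are in $V$. For (d)$\implies$(e) use generic filters, and (e)$\implies$(a) is Lemma~\ref{lem:closure}.

Now assume that $\fin A$ is Dedekind-finite and $U\in V$ is a total filter. Lemma~\ref{lem:closure}, applied to $h(q)=K(q,W)$, shows that $U$ decides $W$. Therefore $\{b\in\BB\mid b\cap U\neq\varnothing\}$ is an ultrafilter meeting every partition, and the last assertion follows from Theorem~\ref{thm:conservative}.
\end{proof}

As a first application, the linearly orderable sets turn out to be the only examples, up to forcing.

\begin{corollary}
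$\fin A$ is Dedekind-finite if and only if some sequential forcing makes $A$ a linearly orderable Dedekind-finite set.
\end{corollary}
\begin{proof}
If $\fin A$ is Dedekind-finite in an extension, it is so in $V$. Conversely, force with linear orders of finite subsets of $A$, ordered by extension. This is a local forcing, because two linear orders which agree on their common part have a common extension. We check Theorem~\ref{thm:local}(a). Given $h$ and $p$, put $F_0=\supp p$ and $F_{n+1}=F_n\cup\bigcup\{h(q)\mid\supp q=F_n\}$. These sets are finite, so they stabilise at some $F$. Any $q\leq p$ with support $F$ satisfies $h(q)\subseteq\supp q$.
\end{proof}

\section{A collapse which collapses nothing}
We now come to the main theorem. The set $X$ is given the discrete topology and $X^A$ the product topology. A space is \emph{extremally disconnected} if open sets have open closures.

\begin{theorem}\label{thm:main}
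Let $A$ be Dedekind-finite and let $X$ be any set with at least two elements. The following are equivalent.
\begin{enumn}
\item $\fin A$ is Dedekind-finite.
\item For every $g\colon A\to X$ in $V$, every partition of $\Col(A,X)$ is decided by a finite restriction of $g$.
\item $\Col(A,X)$ is conservative.
\item $\Col(A,X)$ preserves all cardinalities.
\item $\Col(A,X)$ keeps every Dedekind-finite set Dedekind-finite.
\item $\Col(A,X)$ keeps $A$ Dedekind-finite.
\item $\Col(A,X)$ is sequential.
\item $\Col(A,X)$ adds no set of ordinals.
\item $\Col(A,X)$ adds no real.
\item $\Col(A,X)$ adds no Cohen real.
\item $X^A$ is extremally disconnected.
\end{enumn}
If $X$ is uncountable, they are also equivalent to $X$ remaining uncountable.
\end{theorem}

The failure of (1) is handled by adapting the constructions of \cite[\S6]{KS}.

\begin{lemma}\label{lem:failure}
Let $A$ be any set with a disjoint sequence $\tup{A_n\mid n<\omega}$, and let $X$ have at least two elements. Then in every generic extension by $\Col(A,X)$ there is a Cohen real over $V$, $A$ is Dedekind-infinite, and $X$ is countable. Moreover, $X^A$ is not extremally disconnected.
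\end{lemma}
\begin{proof}
Fix $x_0\neq x_1$ in $X$, and let $g\colon A\to X$ be the generic function. Let $c(n)=0$ if $g$ is constantly $x_0$ on $A_n$, and $c(n)=1$ otherwise. Every condition has an extension whose domain meets $\bigcup_nA_n$ in exactly $\bigcup_{n<m}A_n$, for some $m$. This extension decides $c\res m$, and by using the constant values $x_0$ and $x_1$ on further sets $A_n$ we can force any finite continuation. So $c$ is a Cohen real.

If exactly one $a\in A_n$ has $g(a)\neq x_0$, call it $a_n$. By density, for each $x\neq x_0$ there are infinitely many $n$ such that $a_n$ is defined and $g(a_n)=x$. So the $a_n$ form a countably infinite subset of $A$, which $g$ maps onto $X\setminus\{x_0\}$.

For $i<2$ let $O_i$ be the set of $f\in X^A$ such that the least $n$ with $f[A_n]\neq\{x_0\}$ exists and has parity $i$. These open sets are disjoint, and the constant function $x_0$ is in both closures. Hence the closure of $O_0$, which is disjoint from $O_1$, is not open.
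\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Every condition extends to a total function in $V$, by giving a constant value to the remaining points. So (1) implies (2) and (3) by Theorem~\ref{thm:local}. By Theorem~\ref{thm:conservative}, (3) implies (4) and (7). The implications (4)$\implies$(5)$\implies$(6) and (7)$\implies$(8)$\implies$(9)$\implies$(10) are immediate, and (4) keeps an uncountable $X$ uncountable.

(2)$\implies$(11): Write $N_p=\{g\in X^A\mid p\subseteq g\}$, and note that these basic open sets are nonempty. Given an open set $O$, let $I=\{p\mid N_p\subseteq O\}$, and let $b\in\BB$ be the set of conditions below which $I$ is dense. If $p\in b$, then $N_p\subseteq\overline O$. If $p\in\neg b$, then $N_p\cap O=\varnothing$. By (2), each $g\in\overline O$ has a finite restriction $p$ in $b$ or in $\neg b$, and the latter is impossible. So $\overline O$ is open.

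By Lemma~\ref{lem:failure}, each of (6), (10), and (11) implies (1), as does $X$ remaining uncountable.
\end{proof}

\begin{corollary}
If $A$ is a Dedekind-finite set of reals and $X$ is any nonempty set, then $A$ maps onto $X$ in a generic extension with the same cardinal comparisons between ground model sets and no new sets of ordinals.\qed
\end{corollary}
Thus injections cannot be replaced by surjections in (4). We also see that \cite[Theorem~5.1]{KS} holds whatever kind of reals make up $A$, which answers the part of \cite[Question~5.5]{KS} concerning that theorem.

Although the cardinalities stay the same, the forcing does add sets, and we can say exactly where. We can also say what becomes of the chain condition and the finite decision property from \cite[Theorem~6.1]{KS}.

\begin{theorem}\label{thm:subsets}
Suppose that $\fin A$ is Dedekind-finite and $X$ has at least two elements.
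\begin{enumn}
\item For any set $Y$, the forcing $\Col(A,X)$ adds no subset of $Y$ if and only if it adds no function $Y\to V$, if and only if $Y\perp A$.
\item The following are equivalent.
\begin{enuma}
\item $X\perp A$.
\item For every partition $W$ there is a finite $F\subseteq A$ such that all conditions with domain $F$ decide $W$.
\item For every antichain $C\subseteq\Col(A,X)$, the set $\bigcup_{p\in C}\dom p$ is finite.
\end{enuma}
\end{enumn}
\end{theorem}
\begin{proof}
(1) If $Y\perp A$, no function $Y\to V$ is added, by Theorem~\ref{thm:local}, and so no subset of $Y$ is added. Conversely, let $h\colon Y\to\fin A$ have infinite range. Fix $x_0\in X$, let $g$ be the generic function, and consider the set of $y$ for which $|h(y)\cap g^{-1}\{x_0\}|$ is even. For every $p$ there is $y$ with $h(y)\nsubseteq\dom p$, and then $p$ does not decide whether $y$ is in this set. So the set is new.

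(2) (a)$\implies$(b): For finite $F$ we have $X^F\perp A$, so $h(F)=\bigcup\{K(p,W)\mid p\in X^F\}$ is finite, and it is disjoint from $F$. Iterating $F\mapsto F\cup h(F)$ from $\varnothing$, we reach a set with $h(F)=\varnothing$, as required.

(b)$\implies$(c): The sets $\{q\mid q\leq p\}$, for $p\in C$, are regular open and pairwise disjoint. Together with the complement of their join, if it is nonzero, they form a partition. Take $F$ as in (b). Each $p\in C$ is compatible with some $q\in X^F$. As $q$ decides the partition, $q\leq p$, and so $\dom p\subseteq F$.

(c)$\implies$(a): Given $h\colon X\to\fin A$, fix $a\in A$. The conditions $(\{a\}\cup h(x))\times\{x\}$, for $x\in X$, form an antichain. So $\bigcup\rng h$ is finite.
\end{proof}

If $\tup{A_n\mid n<\omega}$ is a disjoint sequence, then the conditions which are constantly $x_0$ on $\bigcup_{m<n}A_m$ and constantly $x_1$ on $A_n$ refute (c), and hence (b). So for $X=\kappa$ both (b) and (c) can be added to the list in Theorem~\ref{thm:main}. For $X=A$ they always fail.

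\section{Injective collapse by counting}\label{sec:inj}
Let $A$ and $B$ be disjoint infinite sets and let $C=A\cup B$. Then $\iCol(A,B)$ is a local forcing on $C$, with $\supp p=\dom p\cup\rng p$, and it adds a bijection $A\to B$. The case where $A$ is Cohen's set and $B$ is an ordinal is the subject of \cite[\S4]{KS}.

Call $S\subseteq\fin C$ \emph{stationary} if for every $h\colon\fin C\to\fin C$ there is $F\in S$ with $h(F)\subseteq F$. Put $d(F)=|F\cap B|-|F\cap A|$. The idea of comparing Dedekind-finite sets through their finite closed subsets goes back to the work of Ellentuck \cite{Ellentuck}, who used methods from the theory of isols.

\begin{theorem}\label{thm:inj}
The following are equivalent.
\begin{enumn}
\item $\{F\in\fin C\mid d(F)=0\}$ is stationary.
\item $\iCol(A,B)$ is sequential.
\item $\iCol(A,B)$ adds no function $\omega\to V$.
\item $\fin A$ is Dedekind-finite in every generic extension by $\iCol(A,B)$.
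\item In some outer model, $|A|=|B|$ and $\fin A$ is Dedekind-finite.
\end{enumn}
If $A$ is a Dedekind-finite set of reals, they are also equivalent to $\iCol(A,B)$ adding no reals.
\end{theorem}
\begin{proof}
(1)$\implies$(2): We check Theorem~\ref{thm:local}(a). Given a condition $p$ and a function $H$ from the conditions to $\fin C$, put
\begin{equation}\label{eq:h}
h(F)=\supp p\cup\bigcup\{H(q)\mid\supp q=F\}.\tag{$*$}
\end{equation}
This is finite, since only finitely many conditions have support $F$. Take $F$ with $h(F)\subseteq F$ and $d(F)=0$, and extend $p$ to a bijection $q\colon F\cap A\to F\cap B$. Then $H(q)\subseteq F=\supp q$.

(2)$\implies$(3) and (4)$\implies$(5) are immediate.

(3)$\implies$(4): If $V$ had a disjoint sequence in $A$, the restrictions of the generic bijection to its terms would form a new $\omega$-sequence, as no condition decides all of them. So $\fin A$ is Dedekind-finite in $V$, and by (3) it remains so.

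(5)$\implies$(1): In the outer model $\fin C$ is Dedekind-finite, and the finite subsets of a bijection $A\to B$ form a total filter. Given $h\in V$, Lemma~\ref{lem:closure} provides $q$ with $h(\supp q)\subseteq\supp q$, and $d(\supp q)=0$.

Finally, an $\omega$-sequence of reals is coded by a real. So if no reals are added, a Dedekind-finite set of reals remains Dedekind-finite, and (4) follows as it is linearly ordered. The converse follows from (2).
\end{proof}

\begin{example}
Work in Cohen's first model, and split its canonical set of Cohen reals into two infinite sets $A$ and $B$ according to the first digit. Every set in this model is definable from $C=A\cup B$, a parameter from the model of choice over which it was built, and finitely many elements of $C$. An element of $C$ which is definable in this way using a finite $F\subseteq C$ belongs to $F$ (see \cite[Chapter~5]{Jech}). As $C$ is linearly ordered, it follows that for every $h\colon\fin C\to\fin C$ there is a finite $E$ such that $h(F)\subseteq F$ for all finite $F\supseteq E$.

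Therefore (1) holds. On the other hand $|A|\neq|B|$: for $f\colon A\to B$, taking $h(F)=f[F\cap A]$ and $F=E\cup\{a\}$ shows that $\rng f\subseteq E$. So a sequential local forcing need not preserve all cardinalities.
\end{example}

\begin{theorem}
If $\fin A$ and $\fin B$ are Dedekind-finite, then there is a sequential forcing which makes $|A|$ and $|B|$ comparable.
\end{theorem}
\begin{proof}
We may assume that $A$ and $B$ are disjoint. The set $\fin C$ is stationary, as iterating $F\mapsto F\cup h(F)$ shows. The union of two nonstationary sets is nonstationary, by taking the pointwise union of witnesses. Let $S_n=\{F\mid d(F)\geq n\}$. Exchanging $A$ and $B$ if needed, we may assume that $S_0$ is stationary.

Suppose first that some $S_n$ is stationary and $S_{n+1}$ is not. Then $\{F\mid d(F)=n\}$ is stationary. Take $D\subseteq B$ of size $n$. Given $h\colon\fin{C\setminus D}\to\fin{C\setminus D}$, apply stationarity to $F\mapsto D\cup h(F\setminus D)$. This shows that $A$ and $B\setminus D$ satisfy Theorem~\ref{thm:inj}(1), so $\iCol(A,B\setminus D)$ works.

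Otherwise every $S_n$ is stationary. Let $\QQ$ consist of the pairs $\tup{f,E}$, where $E\in\fin B$ and $f$ is a partial injection from $A$ into $E$. The support of $\tup{f,E}$ is $\dom f\cup E$, and
\[\tup{f',E'}\leq\tup{f,E}\iff f\subseteq f',\ E\subseteq E',\text{ and }(f')^{-1}[E]=\dom f.\]
Properties (L1) and (L3) are clear. For (L2), if $\tup{f_0,E_0}$ and $\tup{f_1,E_1}$ have a common extension, then both extend $\tup{f_0\cap f_1,E_0\cap E_1}$, which has the required support. Conversely, if both extend a condition whose support is the intersection of theirs, then $\tup{f_0\cup f_1,E_0\cup E_1}$ is a common extension.

Given $p=\tup{f,E}$ and $H\colon\QQ\to\fin C$, define $h$ by \eqref{eq:h} and take $F\in S_{|E|}$ with $h(F)\subseteq F$. Since $|(F\cap B)\setminus E|\geq|F\cap A|$, there is $q\leq p$ with support $F$, and $H(q)\subseteq\supp q$. By Theorem~\ref{thm:local}, $\QQ$ is sequential, and it adds an injection $A\to B$.
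\end{proof}

\begin{question}
Is there a criterion for two sets to be equinumerous in an outer model in which they are merely Dedekind-finite?
\end{question}

\section{Arbitrary forcings, and one Cohen real}
We return to the general part of the question in \cite{KS}. Call a subset $B$ of $A$ \emph{everywhere fresh} if $B\cap D\notin V$ for every infinite $D\subseteq A$ in $V$. The following elementary proposition says what remains true without any assumption on the forcing.

\begin{proposition}\label{prop:arbitrary}
Let $A$ be Dedekind-finite.
\begin{enumn}
\item A forcing keeps $A$ Dedekind-finite if and only if its algebra $\BB$ has the following property. Suppose that $b\neq0$ and, for each $n<\omega$, $\tup{b_{n,a}\mid a\in A}$ is a pairwise disjoint family with join $b$. Then there is $f\colon\omega\to A$ such that $\bigwedge_{n\leq m}b_{n,f(n)}\neq0$ for all $m$.
\item $\fin A$ is Dedekind-finite if and only if some forcing adds an everywhere fresh subset of $A$ without adding a function $\omega\to V$.
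\end{enumn}
\end{proposition}
\begin{proof}
(1) Such families correspond to names $\dot f$ which $b$ forces to be functions $\omega\to A$, through $b_{n,a}=b\wedge\bv{\dot f(\check n)=\check a}$. If $b$ forces that $\dot f$ is injective, then any $f$ as in the statement is injective, which is impossible. Conversely, if $A$ remains Dedekind-finite, then some nonzero $c\leq b$ forces the range of $\dot f$ into a finite set $F$. Enumerate $F$, and let $f(n)$ be the first $a\in F$ with $c\wedge\bigwedge_{j<n}b_{j,f(j)}\wedge b_{n,a}\neq0$.

(2) If $\fin A$ is Dedekind-finite, use $\Col(A,2)$, whose generic subset is everywhere fresh by density. If $\tup{A_n\mid n<\omega}$ is a disjoint sequence and $B$ is everywhere fresh, then $\tup{B\cap A_n\mid n<\omega}$ is new.
\end{proof}

The equivalences of Theorem~\ref{thm:main} do not extend to all forcings which add such a subset. The product $\Col(A,2)\times\Col(\omega,A)$ makes $A$ countable, whatever $A$ is. If $\fin A$ is Dedekind-finite, then $\Col(A,2)\times\Col(\omega,2)$ adds a real and yet keeps every Dedekind-finite set Dedekind-finite. Indeed, a well-orderable forcing satisfies (1), since we can choose a descending sequence of conditions deciding the values in turn.

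One might expect Cohen forcing to preserve all cardinalities as well. Goldstern and Klausner suspected that adding Cohen reals indexed by a well-orderable set never makes two non-well-orderable sets of different cardinality equinumerous \cite[Remark~1.5]{GK}. We show that it can. The proof plays category against measure: its first half is an explicit instance of generic compressibility (see \cite{KM}), and its second half is the usual obstruction to compression given by an invariant measure.

\begin{theorem}\label{thm:cohen}
If $\ZF$ is consistent, then it has a model $M$ with a set $Y\subseteq2^\omega$ such that $|Y|<|Y\times2|$ in $M$, while $|Y|=|Y\times2|$ in every extension containing a Cohen real over $M$.
\end{theorem}
\begin{proof}
Force over $L$ with the measure algebra of $(2^\omega)^\omega$, with the coin-tossing measure $\mu$, and let $\tup{r_n\mid n<\omega}$ be the generic sequence. Let $\Delta$ be the group of eventually zero elements of $2^\omega$ under addition modulo $2$. The reals $r_n+s$ are distinct for distinct pairs $\tup{n,s}\in\omega\times\Delta$. Let $Y$ be the set of these reals, and let $M=L(Y)$.

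Suppose that $c$ is Cohen over $M$. Partition $\omega$ into consecutive intervals $I_n=[k_n,k_{n+1})$ of length $k_n+2$. Using lexicographic orders, fix injections
\[e_n\colon2^{k_n}\times2\to2^{I_n}\setminus\{c\res I_n\}.\]
By genericity, for each $y\in Y$ there is a least $n$ with $y\res I_n=c\res I_n$. For $i<2$, let $\Phi(y,i)$ agree with $c$ below $k_n$, with $e_n(y\res k_n,i)$ on $I_n$, and with $y$ above $I_n$. This is a finite modification of $y$, so it is in $Y$. We can recover $n$ as the index of the first interval on which $\Phi(y,i)$ differs from $c$, and then we can recover $y$ and $i$. So $\Phi\colon Y\times 2\to Y$ is injective.

Now suppose that $M$ contains an injection $f\colon Y\times2\to Y$. For some $k$, it is definable from $Y$, ordinals, and $r_0,\dots,r_{k-1}$. Let $\dot f$ be a name given by this definition, and let $b$ be the value of ``$\dot f$ is an injection $\dot Y\times2\to\dot Y$'', so that $\mu(b)>0$. Exchanging two coordinates $\geq k$, or adding an element of $\Delta$ to one such coordinate, induces a measure-preserving automorphism. It fixes $\dot Y,\dot r_0,\dots,\dot r_{k-1}$ up to forced equality, and hence it fixes $\dot f$ and $b$. For $n\geq k$ put
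\[b(n,i,m,s)=b\wedge\bv{\dot f(\dot r_n,i)=\dot r_m+s}.\]
Fix $i$ and $s$. For a fixed $m<k$, the values $b(n,i,m,s)$ with $n\geq k$ have equal measure, and they are pairwise disjoint because $\dot f$ is injective. So they are all $0$. The values $b(k,i,m,s)$ with $m>k$ also have equal measure and are pairwise disjoint, so they too are $0$. Therefore
\[\sum_{i<2}\sum_{s\in\Delta}\mu(b(k,i,k,s))=2\mu(b).\]
Adding $s$ to coordinate $k$ sends $b(k,i,k,s)$ to $b\wedge\bv{\dot f(\dot r_k+s,i)=\dot r_k}$. By injectivity these values are pairwise disjoint as $\tup{i,s}$ varies. So the same sum is at most $\mu(b)$, a contradiction.
\end{proof}

Neither $Y$ nor $Y\times2$ is well-orderable in $M$, since an infinite well-orderable set is equinumerous with its double. Combining the theorem with Theorem~\ref{thm:main} and Lemma~\ref{lem:failure}, we see that the answer to Miller's question is sharp.

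\begin{corollary}
Let $A$ range over all infinite sets and $X$ over all sets with at least two elements. $\ZF$ proves that $\Col(A,X)$ preserves all cardinalities whenever $\fin A$ is Dedekind-finite. It is consistent with $\ZF$ that it does so in no other case.\qed
\end{corollary}

\begin{question}
Does $\ZF$ prove that a sequential forcing which preserves all cardinalities is conservative?
\end{question}

\end{document}
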